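# Superintegrable systems with position dependent dispersion: completeness of the master symmetry and action-angle methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sums of $n$ one-dimensional Hamiltonians, each an arbitrary algebraic function of its momentum with position dependent coefficients. We determine all first integrals that are algebraic in the momenta, with no bound on their degree, and count them exactly. They come from three mechanisms only: master symmetries, complex factorization and the elliptic addition theorem. The third cannot occur when the dispersion curves are rational. We then classify the superintegrable systems whose kinetic terms are polynomials of any degree, and the relativistic systems with position dependent mass and potential.

**Mathematics Classification (2020):** 37J35, 70H06.

**Keywords and key phrases:** Superintegrable systems; Position dependent mass; Master symmetries; Complex factorization; Addition theorems.

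## 1 Introduction

A system with $n$ degrees of freedom is Liouville integrable if it has $n$ independent integrals in involution. It is superintegrable if it has further independent integrals, and maximally so if their total number is $2n-1$. Away from equilibria, $2n-1$ local analytic integrals always exist. The notion therefore has content only when the dependence on the momenta is restricted, usually to polynomials.

The simplest candidates are the sums
$$H=\sum_{i=1}^n h_i(q_i,p_i).\tag{1.1}$$
Rañada and coworkers obtained additional integrals for such sums from master symmetries and by complex factorization [2, 3]. Tsiganov obtained them from addition theorems for angle variables, including the elliptic one [4]. With Grigoriev he treated power potentials by means of Chebyshev's theorem [5].

Ladder functions were studied by Marquette [6], and Heisenberg-type symmetries by Güngör, Kuru, Negro and Nieto [7]. Marquette, Sajedi and Winternitz [8] classified these one-dimensional building blocks up to order five. They observed that all known Cartesian-separable superintegrable systems in the plane are assembled from such blocks. More recently, Marquette and Parr [9] derived compatibility equations for the Cartesian problem and found further fourth-order systems.

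Ghose-Choudhury and Guha [1] applied the master symmetry and action-angle methods to $h_i=p_i^2/2m_i(q_i)+V_i(q_i)$. They found superintegrable systems with masses $q^{2(\alpha-1)}$ and $(\alpha+\beta q^2)^{-3}$, and mapped them to unit mass systems. All the works mentioned concern kinetic energies quadratic in the momenta.

**Motivation and result.** We ask whether these methods find every integral, and what happens when the position dependence cannot be transformed away. We let each $h_i$ be any algebraic function of $p_i$ that is not affine, and we admit every integral that is algebraic in the momenta. The results are the following.

1. A component can contribute to an additional integral only if it has one of three *types*: additive, multiplicative or elliptic. The types determine the exact number of independent integrals (Theorem 3.2).
2. For rational dispersion curves, master symmetries and complex factorization give a complete set of integrals (Theorem 4.1). In genus one this fails (Example 1).
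3. For $h$ polynomial in $p$ of any degree $d\ge2$, the components with a type are the solutions of $d-1$ explicit algebraic equations (Theorem 5.1). The masses of [1] are one-term solutions with $d=2$.
4. For $h=\sqrt{p^2+m(x)^2}+V(x)$, they are the solutions of two explicit equations for $m$ and $V$ (Theorem 6.1).

The way we fix singular parts in Sections 5 and 6 is adapted from Krichever's construction of solutions of dispersionless Lax equations [10].

The paper is **organized** as follows. Section 2 introduces the types, and Section 3 proves the main theorem. Section 4 treats rational dispersion curves. Sections 5 and 6 contain the two explicit classifications.

## 2 Action-angle variables and addition theorems

We work with holomorphic germs. Real analytic systems are included by complexification. Each $h_i$ is assumed to be algebraic in $p_i$ for every fixed $q_i$. At the base point $(q^0,p^0)$ we assume that $\partial h_i/\partial p_i$ and $\partial^2h_i/\partial p_i^2$ are nonzero.

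A holomorphic function is **admissible** if it is algebraic in the momenta for every fixed $q$. We write $N$ for the maximal number of functionally independent admissible integrals of (1.1).

Consider one component and drop its index. The time derivative is $D=h_p\partial_q-h_q\partial_p$. Solve $h(q,p)=E$ for $p(q,E)$, which is algebraic in $E$, and put
$$\tau(q,E)=\int_{q^0}^{q}\partial_Ep(q',E)\,dq'.$$
Then $(E,\tau)$ are local coordinates, and
$$DE=0,\qquad D\tau=1,\qquad \tau(q^0,E)=0,\qquad \tau_{qE}=-h_{pp}/h_p^3\ne0.\tag{2.1}$$

A **model function** is one of
$$\chi(t)=t,\qquad \chi(t)=e^{\lambda t}\quad(\lambda\neq0),\qquad \chi(t)=\wp(t+c;\Lambda),$$
where $c$ is chosen so that $\chi$ is a local coordinate at $0$. We call these additive, multiplicative and elliptic. Each is a rational function of $\gamma(t)$, where $\gamma:\mathbb C\to G$ is a one-parameter subgroup of the additive group, the multiplicative group or an elliptic curve.

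For nonconstant functions of one variable, $f\sim g$ means that they are algebraically dependent. The addition theorems give $\chi(t+t_0)\sim\chi(t)$ for every $t_0$.

We shall use four standard facts.

**(F1)** Let $f(\xi,E)$ be holomorphic on a bidisc and algebraic in $E$ for uncountably many $\xi$. Then it is algebraic in $E$ for all $\xi$. Moreover, it is algebraic over $k(E)$ for some finitely generated field $k$ of meromorphic functions of $\xi$.

To see this, note that linear dependence of the functions $E^af^b$, $a,b\le M$, means the vanishing of minors of a matrix of Taylor coefficients. For some $M$ these minors vanish at uncountably many $\xi$, hence identically. Cramer's rule then gives the relation.

**(F2)** A holomorphic function on a polydisc that is algebraic in each variable separately is algebraic (Bochner and Martin [11]).

**(F3)** If a nonconstant germ $f$ satisfies a nontrivial polynomial relation between $f(x)$, $f(y)$ and $f(x+y)$, then $f\sim\chi$ for a model function $\chi$ (Weierstrass; see [12]).

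**(F4)** For model functions $\chi_1,\dots,\chi_\nu$, let $\rho$ be the transcendence degree of $\mathbb C(\chi_1,\dots,\chi_\nu)$. The Zariski closure $\Gamma$ of the curve $(\gamma_1(t),\dots,\gamma_\nu(t))$ is an algebraic subgroup of $\prod G_i$ of dimension $\rho$. The description of such subgroups [13] gives
$$\rho=\rho_0+\dim_{\mathbb Q}\langle\lambda_i\rangle+\sum_\Lambda\dim_{K_\Lambda}\langle\mu_i\rangle .\tag{2.2}$$
Here $\rho_0=1$ if an additive function occurs, and $\rho_0=0$ otherwise. The $\lambda_i$ are the exponents of the multiplicative functions. The elliptic functions are grouped by isogeny class and written as $\chi_i\sim\wp(\mu_it;\Lambda)$, and $K_\Lambda=\mathrm{End}(\mathbb C/\Lambda)\otimes\mathbb Q$.

By (2.2), the model functions that are algebraic over a given finitely generated field fall into countably many $\sim$ classes.

**Definition 2.1.** The component $h$ has **type** $\chi$ if $\chi(\tau(q,E))$ is algebraic in $E$ for every $q$ near $q^0$.

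The type is unique up to $\sim$, because $\tau(q,\cdot)$ is nonconstant for $q\ne q^0$. By (F1) and the addition theorems it does not change when the base point is moved, so we may always work at a generic point.

If $T$ is admissible and $DT=1$, then $\tau=T-T(q^0,E)$, and the type is additive. If $A\ne0$ is admissible and $DA=\lambda A$ with $\lambda\neq0$, then $e^{\lambda\tau}=A/A(q^0,E)$, and the type is multiplicative. These are the master symmetry and the complex factor of [2, 3].

**Example 1: An elliptic component.** Let $h=q\,g(p)$ with $g=\sqrt{(p^2-\mu)^2+\Delta^2}$ and $\mu,\Delta>0$. Then $\dot p=-g(p)$, so $p$ is an elliptic function of $u=-\int dp/g$. Since $\tau=u(p)-u(p(q^0,E))$, the type is elliptic. The sum of two copies has Euler's integral
$$\Big(\frac{g(p_1)+g(p_2)}{p_1-p_2}\Big)^2-(p_1+p_2)^2$$
and is maximally superintegrable. By uniqueness of the type, neither component has an admissible $T$ or $A$.

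## 3 Superintegrability and the types of the components

### 3.1 Time-dependent integrals of one component

Let $\varphi(E,s)$ be holomorphic near $(E^0,0)$, where $E^0=h(q^0,p^0)$, and let $\varphi_s\not\equiv0$. Suppose that
$$\varphi\big(E,\tau(q,E)+t\big)\ \text{ is algebraic in $E$ for all small $q-q^0$ and $t$.}\tag{3.1}$$
We show in four steps that $h$ has a type.

*Step 1: translations in $s$ act algebraically.* By (2.1) we can choose $q^1$ near $q^0$ such that $\sigma(E)=\tau(q^1,E)$ has $\sigma'(E^0)\neq0$. Then $s$ and $t=s-\sigma(E)$ are coordinates on the $(E,s)$-plane. Fix a small $c$ and put
$$u=\varphi(E,s),\qquad v=\varphi(E,s+c).$$

By (3.1) with $q=q^0$, both functions are algebraic in $E$ at fixed $s$. By (3.1) with $q=q^1$, both are algebraic in $E$ at fixed $t$. Hence, by (F1), they are algebraic over $k_1(E)$ and over $k_2(E)$. Here $k_1$ is a finitely generated field of functions of $s$, and $k_2$ is one of functions of $t$.

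Let $r_i$ be the transcendence degree of $k_i$ over $\mathbb C$. Let $L_i$ be the algebraic closure of $k_i(E)$ in the field of meromorphic germs. Since $s$ and $t$ are independent variables, $\operatorname{trdeg}L_1L_2\ge r_1+r_2$. Therefore
$$\operatorname{trdeg}(L_1\cap L_2)\le\operatorname{trdeg}L_1+\operatorname{trdeg}L_2-\operatorname{trdeg}L_1L_2\le 2 .$$

So $E,u,v$ satisfy an irreducible polynomial relation over $\mathbb C$. It is not divisible by any $E-E_0$, so it stays nontrivial at $E=E_0$. Thus $\varphi(E_0,s)$ and $\varphi(E_0,s+c)$ are algebraically dependent, for every $E_0$ and every small $c$.

*Step 2: an addition theorem at each energy.* For $E_0$ outside a discrete set, $f=\varphi(E_0,\cdot)$ is nonconstant. Choose $s_0$ with $f'(s_0)\ne0$ and write
$$f(s_0+x+y)=\Psi\big(f(s_0+x),f(s_0+y)\big).$$
By Step 1, $\Psi$ is algebraic in each argument, so by (F2) it is algebraic. By (F3), $f\sim\chi_{E_0}$ for some model function $\chi_{E_0}$.

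*Step 3: independence of the energy.* Take the relation satisfied by $u$ over $k_1(E)$, divide out any factor $E-E_0$, and set $E=E_0$. This shows that every $\varphi(E_0,\cdot)$ is algebraic over $k_1$.

By (F4), the $\chi_{E_0}$ fall into countably many classes. Hence there is one $\chi$ with $\varphi(E_0,\cdot)\sim\chi$ for uncountably many $E_0$.

Use $y=\chi(s)$ as a coordinate. By (F1), $\varphi$ is algebraic in $y$ for every $E_0$. It is also algebraic in $E$ for every $y$. By (F2), it is an algebraic function of $(E,y)$.

*Step 4: the type.* Since $\varphi_s\not\equiv0$, the function $\chi(s)$ satisfies a polynomial equation over $\mathbb C[E,\varphi]$ whose leading coefficient is not identically zero. Fix $q$, and choose $t$ so that this coefficient does not vanish identically on the curve $s=\tau(q,E)+t$. By (3.1), $\chi(\tau+t)$ is algebraic in $E$. By the addition theorem, so is $\chi(\tau)$.

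We have proved the following.

**Proposition 3.1.** *If (3.1) holds with $\varphi_s\not\equiv0$, then $h$ has a type $\chi$, and $\varphi$ is an algebraic function of $E$ and $\chi(s)$.*

### 3.2 The number of integrals

Number the components so that $h_1,\dots,h_\nu$ have types $\chi_1,\dots,\chi_\nu$ and the others have none. Put $y_i=\chi_i(\tau_i)$ for $i\le\nu$, and let $\rho$ be as in (F4).

Let $F$ be an admissible integral, and write $F=\Phi(E_1,\dots,E_n;\tau_1,\dots,\tau_n)$. Then $\Phi$ is invariant under a common shift of all the $\tau_j$. Fix $i$ and freeze $E_j,\tau_j$ for $j\neq i$. This leaves a function $\varphi(E_i,s)$, and
$$\varphi\big(E_i,\tau_i(q_i,E_i)+t\big)=\Phi\big(E;\ \tau_i(q_i,E_i),\ (\tau_j-t)_{j\ne i}\big).$$

The right side is $F$ evaluated with the other components moved to fixed points of their phase planes. It is therefore algebraic in $E_i$, and (3.1) holds.

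By Proposition 3.1, $\Phi$ does not depend on $\tau_i$ for $i>\nu$, and it is algebraic in $y_i$ for $i\le\nu$. Taking $q_i=q_i^0$ shows that it is algebraic in each $E_i$. By (F2), $F$ is an algebraic function of $(E,y)\in\mathbb C^{n+\nu}$.

Now take $N$ independent admissible integrals and a point where their differentials are independent. Their common level set through this point is a piece of an algebraic variety of dimension $n+\nu-N$ in $\mathbb C^{n+\nu}$. It contains the trajectory $t\mapsto(E,\chi_i(\tau_i+t))$. By the addition theorems, the Zariski closure of this trajectory has dimension $\rho$. Hence $N\le n+\nu-\rho$.

Conversely, consider the point $g=(\gamma_i(\tau_i))_{i\le\nu}$ of $\prod G_i$. Rational functions of $g$ that are regular at the identity are admissible, and the flow translates $g$ by elements of $\Gamma$. Choose $\nu-\rho$ rational functions on $(\prod G_i)/\Gamma$ that are local coordinates at the identity. Their pull-backs are admissible integrals, independent of each other and of the $h_i$.

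This proves our main theorem.

**Theorem 3.2.** *Every admissible integral of (1.1) is an algebraic function of $h_1,\dots,h_n$ and $\chi_1(\tau_1),\dots,\chi_\nu(\tau_\nu)$. The number of independent admissible integrals is*
$$N=n+\nu-\rho,$$
*with $\rho$ given by (2.2). In particular, for $n\ge2$ the system is maximally superintegrable if and only if all components have one and the same type.*

## 4 Master symmetries and complex factorization

Let $k$ be the field of meromorphic germs in $q$. By (F1), $K=k(p,h)$ is a finite extension of $k(p)$, and $D$ is a derivation of $K$. We say that $h$ has **rational dispersion** if $K=k(z)$ for some $z$. This includes every $h$ that is rational in $p$.

Suppose that $h$ has a type, with group $G$. By (F1), $\gamma(\tau)$ is a point of $G$ over a finite Galois extension $K'$ of $K$. The derivation $D$ extends uniquely to $K'$, so it commutes with the Galois group.

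Let $\ell:G(K')\to K'$ be the logarithmic derivative, that is, the invariant differential $dt$ of $G$ evaluated on $D$. It is a homomorphism, and $\ell(\gamma(\tau))=1$. Let $Q\in G(K)$ be the sum of all Galois conjugates of $\gamma(\tau)$. Then $\ell(Q)=M$, where $M=[K':K]$.

In the additive case, $T=Q/M\in K$ satisfies $DT=1$. In the multiplicative case, $A=Q\in K$ satisfies $DA=M\lambda A$, and we rename $M\lambda$ as $\lambda$.

In the elliptic case, suppose that $K=k(z)$. A projective line has no nonconstant map to an elliptic curve, so $Q\in G(k)$. Then $M=\ell(Q)=h_p\,f(q)$ for some $f\in k$. This contradicts $h_{pp}\ne0$.

Combining this with Theorem 3.2 gives the following.

**Theorem 4.1.** *A component with rational dispersion has a type if and only if $K$ contains a solution of $DT=1$, or a nonzero solution of $DA=\lambda A$ with $\lambda\ne0$.*

*Suppose that all components have rational dispersion, $\nu_0$ are additive and $\nu_1$ are multiplicative. Then*
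$$N=n+\max(\nu_0-1,0)+\nu_1-\dim_{\mathbb Q}\langle\lambda_i\rangle .$$
*A complete independent set can be chosen among*
$$h_i,\qquad T_i-T_j,\qquad \prod_iA_i^{r_i}\quad\Big(r_i\in\mathbb Z,\ \sum_i r_i\lambda_i=0\Big).\tag{4.1}$$

## 5 Position dependent mass and higher order kinetic terms

Let $h=\sum_{j\le d}c_j(q)p^j$ with $d\ge2$. The point transformation $x=\int c_d^{-1/d}dq$ and a shift of the momentum bring it to the form
$$h=p^d+u_2(x)p^{d-2}+\dots+u_d(x).\tag{5.1}$$
For $d=2$ this is the duality with unit mass found in [1]. For $d>2$ the kinetic term keeps its position dependence.

### 5.1 The determining equations

Put $\kappa=h^{1/d}=p+O(1/p)$. Let $B_k(p)=(\kappa^k)_+$ be the polynomial part of $\kappa^k$, that is, the $k$-th Faber polynomial. The coefficient of $\kappa^{-k-1}$ in $(dp/d\kappa)/(p-w)$ is
$$\frac1{2\pi i}\oint\frac{\kappa^k\,dp}{p-w}=B_k(w).$$
Integrating in $\kappa$ gives
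$$\log(p-w)=\log\kappa-\sum_{k\ge1}\frac{B_k(w)}{k\,\kappa^{k}}.\tag{5.2}$$

Let $Y$ stand for $\log A$ or $T$, where $A$ and $T$ are rational in $p$. Put $\lambda=1$ in the second case. The equation $DY=\lambda$ holds exactly when $DY$ has no finite pole and $DY=\lambda+O(1/p)$ at infinity.

At infinity, write $Y=\mathrm{const}\cdot\log\kappa+\sum_lY_l(x)\kappa^{-l}$. Since $D\kappa=0$ and $Dx=h_p$, we have $DY=h_p\sum_l Y_l'\kappa^{-l}$, where $h_p$ has leading term $d\,\kappa^{d-1}$. The condition at infinity is therefore
$$Y_l'=0\quad(l<d-1),\qquad Y_{d-1}'=\lambda/d.\tag{5.3}$$

Let $p=w_j(x)$ be the distinct finite singular points of $Y$. At $p=w_j$ we have
$$D(p-w_j)=-\frac{d}{dx}h(x,w_j(x)).$$
So $D$ raises the order of the singularity unless $h(x,w_j)$ is a constant $e_j$.

For $A=c(x)\prod_j(p-w_j)^{n_j}$, this condition already removes the simple poles of $D\log A$. By (5.2), $Y_0=\log c$ and $kY_k=-\sum_jn_jB_k(w_j)$. Hence (5.3) says that $c$ is constant and that, for some constants $t_k$,
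$$\sum_jn_jB_k(w_j)=t_k-\delta_{k,d-1}\,\frac{d-1}{d}\,\lambda x,\qquad k=1,\dots,d-1.\tag{5.4}$$

For $T$, let $\mu_j$ be the multiplicity of $w_j$ as a root of $h-e_j$. Use the local coordinate $\zeta_j=(h-e_j)^{1/\mu_j}$, which satisfies $D\zeta_j=0$. Write the singular part of $T$ as
$$b_j=\sum_{l\ge1}b_{jl}(x)\,\zeta_j^{-l}.$$
Since $h_p$ vanishes at $w_j$ to order exactly $\mu_j-1$, the function $DT$ is regular there if and only if $b_{jl}$ is constant for all $l\ge\mu_j$.

By (5.3), $T=a(\kappa)+\sum_{l\geq1}Y_l\kappa^{-l}$ at infinity, where $a$ is a polynomial with constant coefficients. Apply the residue theorem to $T\,dB_k$, using $B_k=\kappa^k+O(1/\kappa)$. It shows that $kY_k$ equals the left side of (5.5) below. The remaining conditions in (5.3) become
$$\operatorname*{Res}_{p=\infty}a(\kappa)\,dB_k+\sum_j\operatorname*{Res}_{p=w_j}b_j\,dB_k=t_k+\delta_{k,d-1}\,\frac{d-1}{d}\,x,\qquad k=1,\dots,d-1.\tag{5.5}$$

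Each step is reversible. Together with Theorem 4.1 this gives the classification.

**Theorem 5.1.** *The Hamiltonian (5.1) has a type if and only if, for finitely many constants $e_j$ and distinct roots $w_j(x)$ of $h(x,w_j)=e_j$, one of the following holds.*

*(a) Equations (5.4) hold with integers $n_j$ and $\lambda\neq0$. Then $A=\prod_j(p-w_j)^{n_j}$.*

*(b) Equations (5.5) hold, where $a$ has constant coefficients and the $b_{jl}$ with $l\ge\mu_j$ are constant. Then $T$ is the sum of $(a(\kappa))_+$ and the principal parts of the $b_j$ at the $w_j$.*

### 5.2 Existence of solutions

Choose any polynomial $h^0(p)$ of the form (5.1) with constant coefficients, and any rational function $A^0(p)$ or $T^0(p)$. Assume that $Y^0_p$ has neither a zero nor a pole at any root of $h^0_p$.

These data fix the constants $e_j$ and $n_j$, or $e_j$, $a$ and $b_{jl}$, and every $\mu_j$ equals $1$. With the constants held fixed, the $w_j$ and $Y_1,\dots,Y_{d-1}$ are algebraic functions of $u=(u_2,\dots,u_d)$ near its initial value.

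Suppose that a tangent vector $\eta$ at the initial value of $u$ annihilates $Y_1,\dots,Y_{d-1}$. The rational function
$$h_p\,\partial_\eta Y-Y_p\,\partial_\eta h$$
is $h_p$ times the variation of $Y$ at fixed $h$. It has no finite pole, because the singular parts are fixed, and it is $O(1/p)$ at infinity. Hence it vanishes.

By the assumption on $Y^0_p$, it follows that $h_p$ divides $\partial_\eta h$. The latter has degree at most $d-2$, so $\eta=0$. The inverse function theorem therefore solves (5.4) or (5.5) uniquely for $u(x)$, with the $t_k$ determined at $x=0$.

Conversely, let $DY=\lambda$. At a root of $h_p$ where $Y$ is regular we have $-h_xY_p=\lambda$, so $Y_p\ne0$ there. The only other possibility is a singular point with $\mu_j>1$, and then $p=w_j(x)$ is a curve of equilibria. This cannot happen for $Y=\log A$. In that case $Y=n_j\log\zeta_j+{}$a regular function, so $DY$ would vanish at $w_j$.

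**Proposition 5.2.** *All initial data as above, with any $\lambda\neq0$ in case (a), determine a unique Hamiltonian of the corresponding type. Its coefficients are algebraic functions of $x$. Every multiplicative Hamiltonian (5.1) arises in this way, and so does every additive one without a curve of equilibria.*

**Example 2: Quadratic kinetic energy.** For $h=p^2/2m(q)+V(q)$ we have $B_1=p$ and $w_j^2=e_j-V$. Theorem 5.1 says that $h$ has a type exactly when $V$ is constant or, up to an additive constant,
$$\int\!\sqrt m\,dq=c\sum_jn_j\sqrt{V-e_j}\qquad\text{or}\qquad\int\!\sqrt m\,dq=P(V)+\sum_j\sum_{l\ge1}c_{jl}\,(V-e_j)^{\frac12-l}.$$
Here the $n_j$ are integers, $P$ is a polynomial, and the sums are finite.

The mass $q^{2(\alpha-1)}$ of [1], with $V=\frac12m\omega^2q^2$, is the single term $\sqrt V$. The mass $(\alpha+\beta q^2)^{-3}$, with $V=k/q^2$, is the single term $(V+\beta k/\alpha)^{-1/2}$. The power potentials of [5] are the terms $V^l$ and $V^{1/2-l}$.

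**Example 3: Oscillators of every even degree.** Let $\alpha_1,\dots,\alpha_r$ be distinct positive rationals, and put
$$h=\prod_{j=1}^r\big(p^2+\alpha_j^2\,x^{2/(2r-1)}\big),\qquad d=2r .$$
With $\xi=x^{1/(d-1)}$ and $P(y)=\prod_j(y^2+\alpha_j^2)$, the roots of $h=0$ are $\theta\xi$, where $P(\theta)=0$. Also $B_k(\theta\xi)=\xi^k\beta_k(\theta)$, where $\beta_k$ is monic of degree $k$.

Since $P'(\theta)\in i\mathbb Q$, the numbers $n_\theta=iM/P'(\theta)$ are integers for a suitable positive integer $M$. Lagrange interpolation gives
$$\sum_\theta\frac{\beta_k(\theta)}{P'(\theta)}=\delta_{k,d-1},\qquad k\le d-1.$$
So (5.4) holds with $\lambda=-iMd/(d-1)\in i\mathbb Q$. Every sum of such components, of equal or different degrees, is therefore maximally superintegrable.

## 6 Relativistic systems with position dependent mass

Let
$$h=\varepsilon+V(x),\qquad\varepsilon=\sqrt{p^2+m(x)^2},\qquad m\not\equiv0.\tag{6.1}$$
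A position dependent factor in front of $p^2$ can be removed by a point transformation. The mass cannot, because $V\pm m$ are the critical values of $h$ as a function of $p$.

The dispersion is rational, with $z=(\varepsilon+p)/m$ and $1/z=(\varepsilon-p)/m$. The map $z\mapsto E$ has degree two and is branched at $E=V\pm m$.

### 6.1 The determining equations

The involution $\iota:p\mapsto-p$, that is $z\mapsto1/z$, anticommutes with $D$. Replace $T$ by $(T-\iota T)/2$, and replace $A$ by $A/\iota A$, which doubles $\lambda$. We may then assume that $\iota T=-T$ and $\iota A=1/A$.

Let $Y$ again stand for $\log A$ or $T$, with $\lambda=1$ for $T$. At fixed $E$ we have $D=(p/\varepsilon)\partial_x$. The equation $DY=\lambda$ thus reads
$$W:=p\,\partial_xY\big|_E=\lambda(E-V).$$
The function $W$ is rational in $z$ and invariant under $\iota$, so it is rational in $E$. The equation holds exactly when $W$ has no finite pole and $W-\lambda(E-V)=O(1/E)$.

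Away from the branch points, $E$ is a local coordinate. So $W$ is regular at a singular point $E=e_j$ of $Y$ exactly when $e_j$ is constant and the singular part of $Y$ has constant coefficients. This singular part is $n_j\log(E-e_j)$ for $\log A$. For $T$ it is a polynomial $b_j$ in $(E-e_j)^{-1}$.

At a branch point $e=V\pm m$, the function $Y$ is a constant plus an odd Laurent series in $\zeta=(E-e)^{1/2}$, and $p$ has a simple zero in $\zeta$. If $Y$ has no pole there, then $W$ is regular. This always applies to $\log A$, because $A^2=1$ at the fixed points of $\iota$.

If $T$ has a pole at the branch point, with singular part $b_j$, then $W$ is regular exactly when $e=e_j$ is constant and all coefficients of $b_j$ except that of $\zeta^{-1}$ are constant.

At $z=\infty$, write
$$Y=n_0\log E+a(E)+Y_0+Y_1/E+\cdots,$$
where $a$ is a polynomial without constant term. Since $\varepsilon/p=1+O(E^{-2})$, the condition at infinity is that $a$ has constant coefficients and
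$$Y_0'=\lambda,\qquad Y_1'=0.\tag{6.2}$$

In the multiplicative case, $\iota A=1/A$ forces, up to sign,
$$A=z^{n_0}\prod_j\Big(\frac{z-z_j}{1-z_jz}\Big)^{n_j},\qquad z_j=\frac{e_j-V+p_j}{m},\qquad p_j^2=(e_j-V)^2-m^2.\tag{6.3}$$
From $z=2(E-V)/m+O(1/E)$ and $z_j-1/z_j=2p_j/m$ we obtain
$$\log z=\log\frac{2E}m-\frac VE+O(E^{-2}),\qquad\log\frac{z-z_j}{1-z_jz}=\log\frac{-1}{z_j}-\frac{p_j}E+O(E^{-2}).$$
Hence (6.2) becomes, with constants $c$ and $C\ne0$,
$$n_0V+\sum_jn_jp_j=c,\qquad m^{n_0}\prod_jz_j^{\,n_j}=Ce^{-\lambda x}.\tag{6.4}$$

In the additive case, $T/p$ is a rational function of $E$. Define
$$\mathcal L[f]=\operatorname*{Res}_{E=\infty}a\,f\,dE+\sum_j\operatorname*{Res}_{E=e_j}b_j\,f\,dE .$$
We use the branch $p\sim E$ at infinity, and at $e_j$ the branch on which $b_j$ was read off. The residue theorem for $T\,dE/p$ and $T\varepsilon\,dE/p$ gives $Y_0=\mathcal L[1/p]$ and $Y_1=\mathcal L[\varepsilon/p]$. So (6.2) becomes
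$$\mathcal L\Big[\frac1{\sqrt{(E-V)^2-m^2}}\Big]=x+c_0,\qquad\mathcal L\Big[\frac{E-V}{\sqrt{(E-V)^2-m^2}}\Big]=c_1.\tag{6.5}$$

Conversely, given $a$ and the $b_j$, let $R(E)$ be the sum of the polynomial part of $a/p$ and the principal parts of the $b_j/p$. Then $T=pR$ has the prescribed singular parts. We have proved the following.

**Theorem 6.1.** *The Hamiltonian (6.1) has a type if and only if one of the following holds.*

*(a) The pair $(m,V)$ satisfies (6.4) for some integers $n_0,n_j$, constants $e_j$ and $\lambda\ne0$. Then $A$ is given by (6.3).*

*(b) The pair $(m,V)$ satisfies (6.5) for some $a$, $e_j$ and $b_j$ as described above. Then $T=pR$.*

In (6.4), the first equation defines a curve in the $(V,m)$-plane, and the second gives the position $x$ along it.

**Example 4: Relativistic oscillators.** Take $V=0$ and $n_0=0$. Pair each $(e_j,n_j)$ with $(-e_j,-n_j)$, using the same $p_j$. The first equation in (6.4) then holds identically, and the second gives the masses
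$$\sum_jn_j\arccos\frac{e_j}{m(x)}=\omega x,\qquad\lambda=-2i\omega .$$
One term gives the familiar anti-de Sitter oscillator, $m=\alpha/\cos\omega x$.

A potential of Rosen–Morse form may be added to it. For $m=\alpha/\cos\omega x$ and $V=\beta\tan\omega x$, direct differentiation shows that
$$A=p\cos\omega x+i\,(h\sin\omega x+\beta\cos\omega x)$$
satisfies $DA=i\omega A$. A sum of $n$ of these systems has exactly $2n-\dim_{\mathbb Q}\langle\omega_i\rangle$ independent admissible integrals.

**Example 5: A relativistic master symmetry.** Take $a$ proportional to $E^2$ and no $b_j$. Then (6.5) says that $V^2+m^2/2$ is a nonconstant linear function of $x$ and that $m^2V$ is constant. This agrees with the identity
$$D\big[p\,(h+V)\big]=-\big(V^2+\tfrac12m^2\big)'-\frac{(m^2V)'}{\varepsilon} .$$

### 6.2 Polynomial integrals

In Theorems 5.1 and 6.1, the poles of $T$, $A$ and $1/A$ at finite energy lie on fixed levels $h=e_j$. Multiplying by a polynomial $f(h)$ removes them. The products are polynomials in $p$, or in $p$ and $\varepsilon$ in the relativistic case. In particular, $f(h)T$ is a polynomial generator of degree one in Rañada's sense.

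Multiplying the integrals (4.1) by nonzero polynomials in the $h_i$ does not affect their independence. This gives our last result.

**Corollary 6.2.** *Suppose that each component is polynomial in its momentum or of the form (6.1). Then the number $N$ of Theorem 4.1 is attained by integrals polynomial in the $p_i$ and $\varepsilon_i$.*

## 7 Final comments

Theorems 3.2 and 4.1 settle the comparison of methods begun in [1] for sums of one-dimensional Hamiltonians. The action-angle method produces a complete set of algebraic integrals, using only the three classical addition theorems. Master symmetries and complex factorization are its additive and multiplicative cases, and they suffice for rational dispersion. Example 1 shows that this hypothesis cannot be dropped.

The results are classical and local, and they assume analytic coefficients. For dispersion relations other than (5.1) and (6.1) we have the criterion and the count, but no explicit list. It would be interesting to obtain such a list in the elliptic case, and to decide which of the systems of Section 6 have superintegrable Dirac counterparts.
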